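\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{case}{Case}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}

\begin{document}

\title{Turing Incomparability and $\Pi^0_1$ Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For any finitely many non-recursive sets there is a nonempty class,
  $\Pi^0_1$ in their join, all of whose members are Turing
  incomparable with each of them. Such a class cannot be found
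  uniformly, even for one set. For one set, compactness does uniformly
  produce two sets of which one is incomparable with it; for two sets,
  no finite number of candidates is enough. Turing incomparability,
  and every other true $\forall\exists$ sentence about the ordering of
  the degrees, is provable in $WWKL_0$.
\end{abstract}

\maketitle

\section{Introduction}

Ku\v{c}era and Slaman \cite{KS} answered a question of Friedman and
McAllister by showing that each non-recursive member $X$ of a Scott
set is Turing incomparable with some other member. Their proof gives
more: there is a nonempty $\Pi^{0,X}_1$ class consisting entirely of
sets incomparable with $X$. We extend this stronger statement to any
finite number of sets. We then determine how much uniformity is
possible, and we show that incomparability holds in all models of
$WWKL_0$, whether or not their integers are standard.

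\subsection{Background and Notation}
We first compare these results with earlier work, and then collect the
facts which the proofs use.

\subsubsection{Background}

A Scott set is an $\omega$-model of $WKL_0$. That is, it is a Turing
ideal which, whenever it contains $Z$, meets every nonempty
$\Pi^{0,Z}_1$ subclass of $2^\omega$. The weaker system $WWKL_0$ asks
this only for classes of positive measure. Conidis \cite{Conidis}
extended the Ku\v{c}era--Slaman theorem to $\omega$-models of
$WWKL_0$. Cai, Greenberg and McInerney \cite{CGM} showed that closure
under the existence of diagonally non-recursive functions is not
enough. Westrick \cite{Westrick} proved that an $\omega$-model of
$WWKL_0$ containing $Z$ contains a set which is either weakly
$2$-random or $1$-generic relative to $Z$. She concluded that such a
model contains a set incomparable with any finitely many of its
non-recursive members, and that its degrees satisfy every
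$\forall\exists$ sentence true in the partial order $\D$ of all Turing
degrees. These results leave three matters unsettled.

The first is whether a single $\Pi^0_1$ class can handle several sets.
Westrick's witness is either a random set or a generic set computed
with its help, and her dichotomy does not give a class of witnesses.
The proof in \cite{KS} uses the random sets when $X$ is not
$K$-trivial. When $X$ is $K$-trivial, it avoids the cone below $X$ by
avoiding all $K$-trivial sets. Neither method applies to a pair in
which exactly one set is $K$-trivial. Theorem~\ref{main} gives a class
in every case. It avoids the upper cones of the given sets together
with an arbitrarily large lower cone.

The second is uniformity. Ku\v{c}era and Slaman point out that their
construction is not uniform in $X$. We show that no construction is
(Theorem~\ref{nonuniform}), but that it suffices to allow two
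candidates in place of one (Theorem~\ref{two}). The proof of the
latter is also a new proof of their theorem, and it uses nothing about
$K$-triviality. For two given sets, no finite number of candidates
suffices. Thus Theorem~\ref{main} has no uniform version even in this
weak sense.

The third is whether incomparability is provable in $WKL_0$. This is
part~1 of Problem~3.2 in Cenzer and Jockusch \cite{CJ}, and it is left
open in \cite{KS}. Theorem~\ref{provable} gives a positive answer. For
this result the plan of the proof is Westrick's; our contribution is
to carry it out with only $\Sigma^0_1$ induction.

\subsubsection{Definitions and Notation}

Our references are Nies \cite{Nies} for randomness and Simpson
\cite{Simpson} for second order arithmetic. We write $\preceq$ and
$\prec$ for the initial segment relations, $*$ for concatenation,
$[\sigma]$ for the class of sets extending $\sigma$, and $\mu$ for
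Lebesgue measure. The $n$-th column of $Z$ is $Z^{[n]}$. If $\cP$ is a
class of tuples, $\cP_X$ is its section at first coordinate $X$. Two
sets \emph{form a minimal pair} if they are non-recursive and only
recursive sets are recursive in both.

The binary string produced by the $e$-th Turing functional in
$|\sigma|$ steps with oracle $\sigma$ is $\Phi_e^\sigma$, and
$\Phi_e^Y=\bigcup_n\Phi_e^{Y\restr n}$. We call these the
\emph{$e$-outputs} of $\sigma$ and $Y$. An \emph{$e$-splitting above
$\sigma$} is a pair of extensions of $\sigma$ with incompatible
$e$-outputs. If there is none and $\sigma\prec Y$, then $\Phi_e^Y$ is
finite or recursive. For a string $\alpha$, let
\[
G^e_{\alpha,s}=\{R:\alpha\preceq\Phi_e^{R\restr s}\},\qquad
G^e_\alpha=\bigcup_s G^e_{\alpha,s}.
\]
For fixed $e$, incompatible strings $\alpha$ give disjoint classes.

By \emph{$Z$-random} we mean Martin-L\"of random relative to $Z$. The
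complement of $U^Z_1$, the level of measure at most $1/2$ in the
universal oracle test, is a nonempty class of $Z$-random sets which is
$\Pi^{0,Z}_1$ uniformly in $Z$. A \emph{Solovay test} relative to $Z$
is a uniformly $\Sigma^{0,Z}_1$ sequence of classes whose measures have
a finite sum; a $Z$-random set lies in only finitely many of them. To
\emph{truncate} a $\Sigma^0_1$ class \emph{at $\delta$} is to
enumerate it only so long as its measure stays at most $\delta$.

We use one deep fact about randomness: if $A$ is recursive in an
$A$-random set, then $A$ is $\Delta^0_2$. Indeed, such an $A$ is
$K$-trivial by Hirschfeldt, Nies and Stephan \cite{HNS}, and
$K$-trivial sets are $\Delta^0_2$ by Chaitin \cite{Chaitin}. We also
use the following familiar observation.

\begin{lemma}\label{antichain}
  Let $W$ be a set of strings which is r.e.\ in $B$ and has a finite
  bound on the sizes of its antichains. If $W$ contains arbitrarily
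  long initial segments of $A$, then $A\leq_T B$.
\end{lemma}

\begin{proof}
  Take an antichain $F\subseteq W$ of the largest size. Some
  $\alpha\in F$ is an initial segment of $A$, since otherwise a long
  initial segment of $A$ could be added to $F$. The extensions of
  $\alpha$ in $W$ are pairwise compatible, since two incompatible ones
  could replace $\alpha$ in $F$. So they are all initial segments of
  $A$, and $B$ computes $A$ by enumerating them.
\end{proof}

Applied to $\{\alpha:\mu(G^e_\alpha)>2^{-n}\}$, the lemma gives the
classical fact that $\mu(G^e_{A\restr m})$ tends to $0$ when $A$ is
not recursive.

\section{The main result}

\begin{theorem}\label{main}
  Let $A_1,\dots,A_k$ be non-recursive sets, all recursive in $Z$.
  There is a nonempty $\Pi^{0,Z}_1$ class $\cP\subseteq 2^\omega$ such
  that for every $Y\in\cP$,
  \begin{enumerate}
  \item $Y\not\leq_T Z$;
  \item $A_j\not\leq_T Y$ for $j=1,\dots,k$;
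  \item every set recursive in both $Y$ and $Z$ is $\Delta^0_2$.
  \end{enumerate}
  In particular, every member of $\cP$ is Turing incomparable with
  every $A_j$.
\end{theorem}

Taking $k=1$ and $Z=A_1$ gives Claim~2.2 of \cite{KS}. Any Scott set
containing $Z$ meets $\cP$, so we also recover Westrick's
incomparability theorem for Scott sets.

A function $g$ \emph{dominates} a partial function $\psi$ if
$\psi(n)<g(n)$ for all but finitely many $n$ in the domain of $\psi$.
We identify strings with their numerical codes.

\begin{definition}
  A set $B$ is \emph{rich} for a class $\cQ$ if there are $e$ and
  $Y\in\cQ$ such that $\Phi_e^Y=B$ and, for every $\tau\prec Y$, two
  members of $\cQ\cap[\tau]$ have incompatible $e$-outputs.
\end{definition}

The following lemma is the heart of the proof. It provides a class
$\cQ$ whose definition does not mention $Z$. If $\cQ$ fails to satisfy
the theorem, then $Z$ computes a rich set, and $Z$ can use that set as
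advice for building a different class.

\begin{lemma}\label{advice}
  Let $g$ be a $\Delta^0_2$ function and let $\mathcal A$ be a finite
  collection of non-recursive $\Delta^0_2$ sets. There is a nonempty
  perfect $\Pi^0_1$ class $\cQ\subseteq2^\omega$ with the following
  properties.
  \begin{enumerate}
  \item[(a)] No member of $\cQ$ computes a set in $\mathcal A$.
  \item[(b)] Suppose that $g$ dominates every partial $Z$-recursive
    function and that $Z$ computes a set which is rich for $\cQ$. Then
    there is a nonempty $\Pi^{0,Z}_1$ class such that, for each of its
    members $Y$, we have $Y\not\leq_T Z$ and only recursive sets are
    recursive in both $Y$ and $Z$.
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} from Lemma~\ref{advice}]
  There are two cases.

  \begin{case}
    No $\Delta^0_2$ function dominates every partial $Z$-recursive
    function.
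  \end{case}

  Let $\cP$ be the complement of $U_1^Z$. The argument is of the kind
  used by Barmpalias, Miller and Nies \cite{BMN} to study the oracles
  relative to which all random sets are weakly $2$-random. No
  $R\in\cP$ is recursive in $Z$. Suppose that $A=\Phi_e^R$ is
  non-recursive and $A\leq_T Z$. Then $R$ is $A$-random, so $A$ is
  $\Delta^0_2$. Hence the function
  \[
  g(n)=\text{the least $m$ such that }\mu(G^e_{A\restr m})\leq2^{-n}
  \]
  is $\Delta^0_2$. Choose a partial $Z$-recursive $\psi$ with
  $\psi(n)\geq g(n)$ for infinitely many $n$. The classes
  $G^e_{A\restr\psi(n)}$, truncated at $2^{-n}$ and taken to be empty
  when $\psi(n)$ diverges, form a Solovay test relative to $Z$.
  Infinitely many of them contain $R$, a contradiction. So (2) and (3)
  hold.

  \begin{case}
    Some $\Delta^0_2$ function $g$ dominates every partial
    $Z$-recursive function.
  \end{case}

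  Apply Lemma~\ref{advice} to $g$ and to those $A_j$ which are
  $\Delta^0_2$. If $Z$ computes a set which is rich for $\cQ$, then
  (b) provides the required class.

  Otherwise, let $\cP=\cQ$. Since $\cQ$ is perfect, each of its members
  is rich by way of the identity functional, and (1) follows. Suppose
  that $Y\in\cQ$ and that the set $B=\Phi_e^Y$ is recursive in $Z$. As
  $B$ is not rich, there is a $\tau\prec Y$ such that all members of
  $\cQ\cap[\tau]$ have $e$-outputs compatible with $B$. Then
  $\emptyset'$ computes $B(n)$ by finding a $\sigma\succeq\tau$ with
  $\cQ\cap[\sigma]\neq\emptyset$ and $|\Phi_e^\sigma|>n$. This proves
  (3). Finally, (2) follows from (a) if $A_j$ is $\Delta^0_2$, and
  from (3) if it is not.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{advice}]
  Fix recursive approximations $g_s$ to $g$ and $A_s$ to each
  $A\in\mathcal A$. We recursively construct sets $L_s$ of strings of
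  length $s$, and let $\cQ=\{Y:\forall s\ (Y\restr s\in L_s)\}$. There
  is one \emph{preservation strategy} for each pair $(e,A)$ with
  $A\in\mathcal A$. For each $e$ there are also infinitely many
  strategies called \emph{$e$-channels}. Arrange all of them in an
  effective priority list of type $\omega$.

  Let $L_0$ contain just the empty string. At stage $s+1$, if some
  running strategy wants to act, the strongest one does so and all
  weaker strategies are stopped. An action may delete strings from
  $L_s$, and $L_{s+1}$ consists of all one-bit extensions of the
  remaining strings. If no strategy wants to act, nothing is deleted,
  and the strongest strategy which is not running starts a new
  \emph{run}. The members of $L_{s+1}$ are the \emph{cells} of that
  run. A string is a cell of at most one run, since its length
  determines the starting stage.

  Every action will leave an extension of each cell of the acting
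  strategy. So each $L_s$ is nonempty. Moreover, if a string is present
  just after a strategy starts or acts, then weaker strategies cannot
  delete all its extensions before that strategy next acts or is
  stopped. This is because their runs start later, so that the string
  has an extension among the cells of each of them.

  \smallskip
  \textit{Avoiding the cone above $A$.\ \ }
  We use the preservation strategy of Sacks \cite{Sacks}, as adapted
  to trees in \cite{KS}. For each cell $\tau$, the strategy for $(e,A)$
  keeps a string $\rho_\tau$, initially $\tau$. It wants to act at
  stage $s+1$ if, for some cell $\tau$, we have
  $\Phi_e^{\rho_\tau}\prec A_s$ and some $\sigma\in L_s$ extending
  $\rho_\tau$ has a longer $e$-output. It then replaces $\rho_\tau$ by
  $\sigma$ and deletes the other extensions of $\tau$.

  Suppose that this happened infinitely often for one cell in one run.
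  The union of the strings $\Phi_e^{\rho_\tau}$ would be a recursive
  set, each of whose initial segments agrees with $A_s$ for infinitely
  many $s$. This set would be $A$, which is impossible. So each run
  acts finitely often. If a run is never stopped, no $Y\in\cQ$ has
  $\Phi_e^Y=A$, since such a $Y$ would make the strategy want to act
  at all large stages.

  \smallskip
  \textit{Coding advice into $e$-outputs.\ \ }
  A run of an $e$-channel is divided into \emph{rounds}. Round $r$ is
  the round which opens at stage $r$, and the first round opens when
  the run starts. The \emph{questions} of round $r$ are the pairs
  $(i,\sigma)$ with $i\leq r$ and $|\sigma|\leq r$. A pair
  $(i,\sigma)$ is \emph{confirmed by stage $t$} if there is an
  $i$-splitting above $\sigma$ whose strings have length at most $t$.
  Let $V_r$ be the finite collection of all sets of questions of round
  $r$. When a round opens, all cells are unprepared. At a later stage
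  $t=s+1$, while round $r$ is in progress, the channel wants to perform
  the first of the following actions which applies.
  \begin{itemize}
  \item If $g_t(\tau)\geq r$ for some cell $\tau$, it \emph{closes}
    the round. Let $v\in V_r$ be the set of questions confirmed by
    stage $t$. For every prepared cell $\tau'$, it deletes the
    extensions of $\tau'$ which do not extend $\sigma_{\tau',v}$. Then
    round $t$ opens.
  \item If an unprepared cell $\tau$ has $|V_r|$ extensions in $L_s$
    with pairwise incompatible $e$-outputs, it \emph{prepares} $\tau$.
    It labels these extensions as $\sigma_{\tau,v}$, for $v\in V_r$,
    and deletes the other extensions of $\tau$.
  \end{itemize}
  By the remark on weaker strategies, every labeled string still has
  an extension when its round closes. So both actions leave an
  extension of every cell. A run has finitely many cells and
  $g_t(\tau)$ is bounded for each of them. Hence a run has finitely
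  many rounds and acts finitely often.

  By induction on priority, every strategy has a \emph{final} run,
  which is never stopped. This proves (a). All cells of a final run
  extend to members of $\cQ$, and changing the last bit of a cell
  gives another cell. Every member of $\cQ$ extends a cell of each
  final run, so $\cQ$ is perfect.

  \smallskip
  \textit{Using the advice.\ \ }
  Assume the hypotheses of (b). Fix $e$ and $Y^*\in\cQ$ witnessing that
  $B=\Phi_e^{Y^*}\leq_T Z$ is rich. For every $\tau\prec Y^*$, the
  class $\cQ\cap[\tau]$ has arbitrarily many members with pairwise
  incompatible $e$-outputs. To see this, choose one whose output is
  incompatible with $B$, lengthen $\tau$ along $Y^*$ until
  $\Phi_e^\tau$ shows the disagreement, and repeat.

  Recursively in $Z$, we build classes $\cP^m$, for $m\in\omega$, and
  one partial function $\psi$. For some $m$, every $Y\in\cP^m$ will
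  satisfy all the requirements
  \begin{quote}
    $N_{i,j}$: if $\Phi_i^Y=\Phi_j^Z$ is total, then some initial
    segment of $Y$ has no $i$-splitting above it.
  \end{quote}
  This is enough. The requirements make every common lower bound of
  $Y$ and $Z$ recursive, and when $\Phi_i$ is the identity they say
  that $Y\neq\Phi_j^Z$.

  The class $\cP^m$ is described by a finite tree of \emph{workers},
  which changes from stage to stage. Each worker $w$ carries a string
  $\sigma_w$. The root is created at stage $m$ with the empty string.
  Workers of depth $\langle i,j\rangle$ are responsible for $N_{i,j}$.
  When such a worker is created at stage $u$, it receives an
  $e$-channel which has never been assigned before. We choose the
  channel so far down the priority list that it cannot start by stage
  $\max(u,i)$.

  At stage $t$, we first simulate stage $t$ of the construction of
  $\cQ$. We then visit the workers created before stage $t$, ancestors
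  first, skipping those which have been discarded. An unfinished worker
  $w$ for $N_{i,j}$ follows the first instruction which applies.
  \begin{enumerate}
  \item[(W1)] Suppose that $w$ has no children and $(i,\sigma_w)$ is
    confirmed by stage $t$. Then $w$ creates two children, whose
    strings have length at most $t$ and form an $i$-splitting above
    $\sigma_w$. It is now \emph{finished}.
  \item[(W2)] Suppose that its channel opens a round at stage $t$.
    Then $w$ replaces $\sigma_w$ by the string of a leaf of its own
    subtree, and discards all its descendants.
  \item[(W3)] Suppose that its channel is in round $r$ and $w$ has not
    taken an answer in this round. Suppose also that there are a
    prepared cell $\tau$ and $v\in V_r$ such that $\psi(\tau)$ is not
    yet defined and $\Phi_e^{\sigma_{\tau,v}}\prec B$. Then $w$ takes
    one such pair $(\tau,v)$ as its \emph{answer}. If
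    $(i,\sigma_w)\in v$, it defines $\psi(\tau)=r$. Otherwise it
    creates one child, with string $\sigma_w$.
  \item[(W4)] Suppose that its channel is in round $r$, its answer in
    this round is $(\tau,v)$, and $(i,\sigma_w)$ is not in $v$ but is
    confirmed by stage $t$. Then $w$ defines $\psi(\tau)=r$, if it has
    not already done so.
  \end{enumerate}
  A finished worker has only one task. If the $i$-output of one of the
  two strings chosen in (W1) is an initial segment of
  $\Phi_j^{Z\restr t}$, it discards the corresponding child and that
  child's descendants. This can happen for at most one of the two.

  Informally, a worker which is told that a splitting will appear
  waits for it, and one which is told the opposite goes ahead. Defining
  $\psi(\tau)$ is its way of forcing the round to close.

  A child's string always extends its parent's, and all strings at
  stage $t$ have length at most $t$. So, throughout round $r$ of the
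  channel of an unfinished worker $w$, the pair $(i,\sigma_w)$ is a
  fixed question of that round. The union of the classes $[\sigma_w]$
  over the leaves $w$ of the $m$-th tree is a nonempty clopen class
  which can only shrink with time. Let $\cP^m$ be the intersection of
  these clopen classes. It is a nonempty $\Pi^{0,Z}_1$ class.

  \smallskip
  \textit{Verification.\ \ }
  Each cell is used by at most one worker, so $\psi$ is a well defined
  partial $Z$-recursive function. Since $g$ dominates $\psi$, we can
  fix $m$ such that $\psi(\tau)<g(\tau)$ for every value defined by a
  worker of the $m$-th tree. The rule for closing rounds then gives:
  \begin{quote}
    $(*)$ If a worker of the $m$-th tree defines $\psi(\tau)=r$ during
    the final run of its channel, then round $r$ is eventually closed.
  \end{quote}

  Let $w$ be a worker of this tree, for $N_{i,j}$, which is never
  discarded and never finished. Let $\tau^*\prec Y^*$ be a cell of the
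  final run of its channel. We claim that $\psi(\tau^*)$ is never
  defined. Suppose that it is defined in round $r$, in which $w$ has
  question $q$ and answer $(\tau^*,v)$. By $(*)$, the round closes at
  some stage $t$. Then $Y^*$ extends $\sigma_{\tau^*,v'}$, where $v'$
  is the set of questions confirmed by stage $t$. The $e$-outputs of
  $\sigma_{\tau^*,v}$ and $\sigma_{\tau^*,v'}$ are both initial
  segments of $B$, so $v=v'$. If $q\in v$, then $w$ has no children
  during the round, and (W1) finishes it by stage $t$. If $q\notin v$,
  then $q$ is not confirmed during the round, so neither (W3) nor (W4)
  defined $\psi(\tau^*)$. Both cases are contradictory, which proves
  the claim.

  Now consider the last round of the final run. By richness, $\tau^*$
  is eventually prepared in this round, and $Y^*$ extends one of its
  labeled strings. By the claim, $\tau^*$ remains available for (W3).
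  So $w$ takes some answer $(\tau,v)$ in this round. By $(*)$, it
  never defines $\psi(\tau)$. Therefore its question is not in $v$ and
  is never confirmed. Thus $w$ has a child which is never discarded,
  and there is no $i$-splitting above the final value of $\sigma_w$.

  It follows that every worker of the $m$-th tree which is never
  discarded, finished or not, eventually has a fixed string and a fixed
  nonempty set of children. Let $Y\in\cP^m$ and let
  $d=\langle i,j\rangle$. The part of the tree of depth at most $d+1$
  is eventually constant and has no leaf of depth at most $d$. So $Y$
  extends the final string of a permanent child of a permanent worker
  $w$ for $N_{i,j}$. If $w$ is never finished, there is no
  $i$-splitting above $\sigma_w\prec Y$. If $w$ is finished, then
  $\Phi_i^Y\neq\Phi_j^Z$, since otherwise that child would be
  discarded. In either case $N_{i,j}$ holds.
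\end{proof}

\subsection{A uniform variation}

A class which is $\Pi^{0,X}_1$ uniformly in $X$ is the section at $X$
of a single $\Pi^0_1$ class. For one set $X$, we can work uniformly if
we are allowed two candidates.

\begin{theorem}\label{two}
  There is a $\Pi^0_1$ class $\cP\subseteq(2^\omega)^3$ such that every
  section $\cP_X$ is nonempty and, whenever $X$ is non-recursive and
  $(Y,R)\in\cP_X$, at least one of $Y$ and $R$ is Turing incomparable
  with $X$.
\end{theorem}

The first candidate can even be drawn from a class which does not
depend on $X$.

\begin{claim}\label{fixed}
  There is a nonempty $\Pi^0_1$ class $\cQ^*\subseteq2^\omega$ such
  that every $Y\in\cQ^*$ forms a minimal pair with every $Y$-random
  set.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{two} from Claim~\ref{fixed}]
  Let $\cP$ consist of the triples $(X,Y,R)$ with $Y\in\cQ^*$ and
  $R\notin U_1^{X\oplus Y}$. Then $R\not\leq_T X$. If $R$ is comparable
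  with $X$, then $X\leq_T R$. In that case, $X\leq_T Y$ would make $X$
  recursive and $Y\leq_T X$ would make $Y$ recursive.
\end{proof}

\begin{proof}[Proof of Claim~\ref{fixed}]
  We build a recursively bounded $\Pi^0_1$ subclass of $\omega^\omega$.
  Passing to graphs then gives a $\Pi^0_1$ subclass of $2^\omega$ with
  the same degrees. The division into a main part and side branches is
  in the spirit of Groszek and Slaman \cite{GS}. Here a side branch
  preserves an output for as long as few oracles produce that output.

  Effectively assign a pair $(i,j)$ to each odd $e$, so that every pair
  is assigned infinitely often. For $\sigma\in\omega^{<\omega}$ of
  length $n$ and $s\geq n$, we define a finite set $L_s(e,\sigma)$ of
  extensions of $\sigma$ of length $s$. The definition is by recursion
  on $s-n$, simultaneously for all $e$ and $\sigma$. Let
  $L_n(e,\sigma)=\{\sigma\}$, and suppose that $s>n$.

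  \smallskip
  \textit{Avoiding the recursive sets.\ \ }
  If $e=2c$, let $L_s(e,\sigma)$ be the union of the sets
  $L_s(e+1,\sigma*b)$ over those $b\in\{0,1\}$ such that $\varphi_c(n)$
  has not converged to $b$ in $s$ steps.

  \smallskip
  \textit{Avoiding common lower bounds.\ \ }
  Let $e$ be odd, with pair $(i,j)$. For $t>n$ put
  $M_t=L_t(e+1,\sigma*0)$. Call $s$ \emph{open} if
  $\bigcup_{n<t<s}M_t$ does not contain $2^n$ strings with pairwise
  incompatible $j$-outputs. Then $L_s(e,\sigma)$ is the union of
  \begin{itemize}
  \item the main part $M_s$, provided that $s$ is open, and
  \item the side branches $L_s(e+1,\rho*(e+1))$, for all $\rho\in M_t$
    such that $n<t<s$, $t$ is open, and
    $\mu(G^i_{\alpha,s})\leq2^{-n}$ for $\alpha=\Phi_j^\rho$.
  \end{itemize}

  \smallskip
  \textit{Verification.\ \ }
  These finite sets can be computed from $e$, $\sigma$ and $s$. By
  induction, each string in $L_{s+1}(e,\sigma)$ extends one in
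  $L_s(e,\sigma)$. Also by induction, $L_s(e,\sigma)$ is nonempty. The
  only case to check is that $e$ is odd and $s$ is not open. At the
  first stage which is not open we have $2^n$ strings $\rho$, all from
  open stages, with pairwise incompatible outputs $\alpha$. One of the
  disjoint classes $G^i_\alpha$ has measure at most $2^{-n}$, and its
  side branch is never removed. Thus
  \[
  \cQ(e,\sigma)=\{Y:\forall s\geq|\sigma|\ (Y\restr s\in L_s(e,\sigma))\}
  \]
  is a nonempty recursively bounded $\Pi^0_1$ class. We take
  $\cQ(0,\sigma_0)$, where $\sigma_0$ is the empty string.

  Let $e$ be odd, $Y\in\cQ(e,\sigma)$ and $n=|\sigma|$. The symbol
  $e+1$ does not occur after $\sigma$ in the main part. So there are
  two possibilities.
  \begin{enumerate}
  \item[(i)] The symbol $e+1$ does not occur in $Y$ after $\sigma$.
    Then $Y\in\cQ(e+1,\sigma*0)$ and every stage is open. By
    Lemma~\ref{antichain}, applied to the $j$-outputs of the strings in
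    $\bigcup_tM_t$, if $\Phi_j^Y$ is total then it is recursive.
  \item[(ii)] It does occur, and $\rho$ is the part of $Y$ before its
    first such occurrence. Then $Y\in\cQ(e+1,\rho*(e+1))$, and
    $\mu(G^i_\alpha)\leq2^{-n}$ for $\alpha=\Phi_j^\rho$.
  \end{enumerate}
  Consequently, for $Y\in\cQ(0,\sigma_0)$ there are strings
  $\sigma_e\prec Y$ with $|\sigma_e|\geq e$ and $Y\in\cQ(e,\sigma_e)$
  for every $e$. The even values of $e$ show that $Y$ is not recursive.

  For odd $e\leq n$, define a class $V_{e,n}$ as follows. Search for
  the first occurrence of $e+1$ in $Y$ after $Y\restr n$. If it is
  found, let $\rho$ be the part of $Y$ before it, and let $V_{e,n}$ be
  $G^i_\alpha$ truncated at $2^{-n}$, where $(i,j)$ is the pair of $e$
  and $\alpha=\Phi_j^\rho$. Otherwise $V_{e,n}$ is empty. Since
  $\sum_n n2^{-n}$ is finite, this is a Solovay test relative to $Y$.
  Suppose that $\Phi_i^R=\Phi_j^Y$ is total and non-recursive. For each
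  of the infinitely many $e$ with pair $(i,j)$, possibility (ii) holds
  at $\sigma_e$, and so $R\in V_{e,|\sigma_e|}$. Hence $R$ is not
  $Y$-random.
\end{proof}

Theorem~\ref{two} is optimal both in the number of candidates and in
the number of given sets.

\begin{theorem}\label{nonuniform}
  \leavevmode
  \begin{enumerate}
  \item[(a)] There is no $\Pi^0_1$ class $\cP\subseteq(2^\omega)^2$
    such that, for every non-recursive $X$, the section $\cP_X$ is
    nonempty and all its members are incomparable with $X$.
  \item[(b)] For no $k$ is there a $\Pi^0_1$ class
    $\cP\subseteq(2^\omega)^{2+k}$ such that, for all non-recursive $C$
    and $Z$, the section $\cP_{C,Z}$ is nonempty and each of its
    members $(Y_1,\dots,Y_k)$ has a coordinate incomparable with both
    $C$ and $Z$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  In either part, all sections of such a class would be nonempty,
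  because its projection is closed and dense. We prove (b) first.

  Let $(\theta_n)$ be the standard list of partial recursive
  $\{0,1\}$-valued functions. Let $\cK$ be the class of
  $(C,Z,Y_1,\dots,Y_k)\in\cP$ such that $Z^{[n]}$ extends $\theta_n$
  for every $n$. Such a $Z$ is not recursive. So $\cK$ is a $\Pi^0_1$
  class, every $\cK_C$ is nonempty, and for non-recursive $C$ each
  member of $\cK_C$ has some $Y_i$ incomparable with both $C$ and $Z$.
  These properties persist if we restrict $C$ to the paths of a
  recursive perfect tree and identify those paths with $2^\omega$,
  since the identification preserves degrees.

  \smallskip
  \textit{Preparing the coordinates.\ \ }
  Treat $i=1,\dots,k$ in turn. The classes
  \[
  F_n=\{C:\text{some member of $\cK_C$ has }Y_i=Z^{[n]}\}
  \]
  are uniformly $\Pi^0_1$. If some $F_n$ contains a class $[\rho]$,
  restrict $C$ to $[\rho]$ and add the condition $Y_i=Z^{[n]}$ to
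  $\cK$. Otherwise their complements are dense and uniformly
  $\Sigma^0_1$. Then there is a recursive perfect tree whose paths
  avoid every $F_n$, and we restrict $C$ to it. Let $I$ be the set of
  those $i$ for which the second alternative occurs.

  In the resulting class $\cK$, we have $Y_i\leq_T Z$ for $i\notin I$,
  and $Y_i$ is not a column of $Z$ for $i\in I$. By compactness there
  is a recursive function $\ell$ such that
  $Y_i\restr\ell(n)\neq Z^{[n]}\restr\ell(n)$ throughout $\cK$, for all
  $i\in I$ and all $n$. Hence:
  \begin{quote}
    $(**)$ If $\theta_n$ extends a string $\sigma$ of length at least
    $\ell(n)$ and $i\in I$, then no member of $\cK$ has
    $\sigma\prec Y_i$.
  \end{quote}
  We obtain a contradiction by finding a non-recursive r.e.\ set $C$
  and a member of $\cK_C$ with $C\leq_T Y_i$ for all $i\in I$.

  \smallskip
  \textit{Constructing $C$.\ \ }
  We adapt Ku\v{c}era's construction \cite{Kucera} of an r.e.\ set
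  below a $\Delta^0_2$ fixed point free function. The difference is
  that the class $\cK_C$ changes as we enumerate $C$. By the recursion
  theorem, we may define $\theta_n$ ourselves for an infinite recursive
  set of indices $n$. Write $\cK$ as the intersection of a decreasing
  recursive sequence of clopen classes $\cK^s$, where $\cK^s$ depends
  only on the first $s$ bits of each coordinate. A \emph{guess} is a
  tuple $(\zeta,\sigma_1,\dots,\sigma_k)$ of strings of equal length.
  It is \emph{viable} at stage $s$ if it extends to a member of the
  section of $\cK^s$ at the current set $C_s$.

  Requirement $e$ is that $W_e$ is not the complement of $C$. It needs
  attention if it has no guess, if its guess is not viable, or if it is
  unsatisfied and its follower is in $W_{e,s}$. At stage $s$, the least
  such $e$ acts according to the first of these reasons which applies.
  All weaker requirements lose their guesses, indices and followers,
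  and become unsatisfied.

  If $e$ has no guess, it first chooses unused indices $n_i$, for
  $i\in I$, and a length greater than every $\ell(n_i)$ and greater
  than the lengths of the stronger guesses. If it has no guess or its
  guess is not viable, it takes a viable guess of its chosen length
  which extends the stronger guesses. This is possible because those
  guesses are viable and all sections are nonempty. At the same time,
  if it is unsatisfied, it cancels any follower it has and appoints a
  new one greater than $s$. In the remaining case, it enumerates its
  follower into $C$, sets $\theta_{n_i}=\sigma_i$ for $i\in I$ using
  its current guess, and becomes satisfied.

  Suppose that the requirements stronger than $e$ have stopped acting.
  If $e$ abandons a guess at stage $s$, then $C\restr s$ never changes
  afterwards, so that guess never becomes viable again. Hence $e$ acts
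  finitely often and is met, and $C$ is not recursive. Each final guess
  is viable at all large stages. As $\cK$ is compact, the union of the
  final guesses is a member $(Z,Y_1,\dots,Y_k)$ of $\cK_C$.

  For $i\in I$, we decide from $Y_i$ whether $x\in C$. If $x$ has not
  been appointed as a follower by stage $x$, then $x\notin C$.
  Otherwise consider the string $\sigma_i$ of the guess chosen along
  with $x$. If $\sigma_i\prec Y_i$, then $x\notin C$ by $(**)$. If not,
  that guess is not final, and we can wait until $x$ is enumerated or
  canceled. This proves (b).

  \smallskip
  \textit{Reducing one set to two.\ \ }
  Let $\cP$ be as in (a). Suppose first that, for some $\rho$, any two
  sections at sets extending $\rho$ intersect. Then
  $\{(C,Z,Y):Y\in\cP_{\rho*C}\cap\cP_{\rho*Z}\}$ contradicts (b).

  So every $\rho$ extends to two sets with disjoint sections. By
  compactness, there are strings $\rho_0,\rho_1\succeq\rho$ and a
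  clopen class $U$ such that $\cP_X\subseteq U$ for all $X\succ\rho_0$
  and $\cP_X\cap U=\emptyset$ for all $X\succ\rho_1$. These conditions
  are $\Sigma^0_1$, so $\rho_0$, $\rho_1$ and $U$ can be found
  effectively. The two strings are incompatible, since sections are
  nonempty. Iterating gives a recursive perfect tree. If $X$ is a path
  of this tree and $Y\in\cP_X$, then $Y$ computes $X$ by testing its
  own membership in the successive classes $U$. A non-recursive path
  gives a contradiction.
\end{proof}

\subsection{A $WWKL_0$ variation}

We read a sentence in the language of partial orders as a sentence of
second order arithmetic by letting its variables range over sets and
interpreting $\leq$ and $=$ as $\leq_T$ and $\equiv_T$.

\begin{theorem}\label{provable}
  An $\forall\exists$ sentence in the language of partial orders is
  provable in $WWKL_0$ if and only if it is true in $\D$. In
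  particular, $WWKL_0$, and hence $WKL_0$, proves that every
  non-recursive set is Turing incomparable with some set.
\end{theorem}

We derive this from the next lemma. The particular statement is its
case $m=1$, with $A=Z$ and $B=\emptyset$.

\begin{lemma}\label{formal}
  For each $m\geq1$, $WWKL_0$ proves that for every $Z$ there is a set
  $H=H_1\oplus\dots\oplus H_m$ such that
  \begin{enumerate}
  \item[(a)] no $H_l$ is recursive in the join of $Z$ and the other
    $H_{l'}$;
  \item[(b)] if $A,B\leq_T Z$ and $A\leq_T B\oplus H$, then
    $A\leq_T B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We follow the dichotomy of \cite{Westrick}. Recall that $RCA_0$
  proves $\Sigma^0_1$ bounding and bounded $\Sigma^0_1$ comprehension,
  with set parameters. In $WWKL_0$ there is a $Z$-random set $R$
  \cite[Theorem~3.1]{ADR}. It satisfies (a). Indeed, for a fixed
  functional, consider the class of $H$ for which the output on $Z$ and
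  the other components extends $H_l\restr n$. By counting, each clopen
  approximation to it has measure at most $2^{-n}$, so these classes
  form a Martin-L\"of test relative to $Z$.

  If $R$ satisfies (b), we are done. So suppose that $A,B\leq_T Z$,
  $A\not\leq_T B$ and $\Phi^{B\oplus R}=A$. Let $O_{x,s}$ be the clopen
  class of $H$ such that $A\restr x\preceq\Phi^{(B\oplus H)\restr s}$.
  These classes increase with $s$ and decrease with $x$, and for each
  $x$ one of them contains $R$. Lemma~\ref{antichain} is provable in
  $RCA_0$: the existence of an antichain of a given size is
  $\Sigma^0_1$, so $\Sigma^0_1$ induction provides a largest size.
  Apply the lemma to the strings $\alpha$ such that, for some $s$, the
  class of $H$ with $\alpha\preceq\Phi^{(B\oplus H)\restr s}$ has
  measure greater than $2^{-e}$. We obtain
  \[
  \forall e\ \exists x\ \forall s\ \ \mu(O_{x,s})\leq2^{-e}.
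  \]

  \textit{Obtaining a set r.e.\ in $Z$.\ \ }
  This is the construction of Hirschfeldt and Miller; see
  \cite[Section~5.3]{Nies}. For each $e$, search for the least pair
  $\langle y,s\rangle$ such that $x=\langle e,y\rangle$ is in
  $W^Z_{e,s}$ and $\mu(O_{x,s})\leq2^{-e}$. If it is found, enumerate
  $x$ into $D$ and let $V_e=O_{x,s}$. Otherwise $V_e$ is empty. So far
  $D$ is only a $\Sigma^0_1$ predicate, and we must show that it is a
  set.

  The classes $\bigcup_{e>n}V_e$ form a Martin-L\"of test relative to
  $Z$. Hence there is an $e_0$ such that $R\notin V_e$ for all $e>e_0$.
  Given $x=\langle e,y\rangle$ with $e>e_0$, find $t$ such that
  $R\in O_{x,t}$. Then $x$ is in $D$ if and only if the search for $e$
  ends at $\langle y,s\rangle$ for some $s<t$. The searches for
  $e\leq e_0$ contribute a finite set, by bounded $\Sigma^0_1$
  comprehension and $\Sigma^0_1$ bounding. Thus $D$ exists by
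  $\Delta^0_1$ comprehension.

  Suppose that $W_e^Z$ were the complement of $D$. The search for $e$
  could not succeed, so $\langle e,y\rangle\in W_e^Z$ for every $y$.
  But then the displayed formula shows that it does succeed. So
  $D\not\leq_T Z$.

  \smallskip
  \textit{Obtaining a generic set.\ \ }
  We use the usual permitting argument. Let $D_s$ be the $Z$-recursive
  enumeration of $D$, and let $h(n)$ be the least $s$ with
  $D_s\restr n=D\restr n$. This function exists by $\Sigma^0_1$
  bounding. Regard the $W_e^Z$ as sets of strings. By primitive
  recursion define strings $\sigma_n$, starting with the empty string.
  At step $n$, take the least unmarked $e\leq n$ such that
  $W^Z_{e,h(n)}$ contains an extension $\tau$ of $\sigma_n$. Mark $e$
  and put $\sigma_{n+1}=\tau*0$, for the least such $\tau$. If there is
  no such $e$, put $\sigma_{n+1}=\sigma_n*0$. Let
  $H=\bigcup_n\sigma_n$.

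  Suppose that $e$ is never marked, although every $\sigma_n$ has an
  extension in $W_e^Z$. By bounded $\Sigma^0_1$ comprehension and
  $\Sigma^0_1$ bounding, there is an $n_0\geq e$ such that no $e'<e$ is
  marked at a step $n\geq n_0$. For such $n$, the first stage $t$ at
  which an extension of $\sigma_n$ enters $W_e^Z$ is greater than
  $h(n)$. So, given $\sigma_n$ and the marks made before step $n$, the
  oracle $Z$ can find $D\restr n=D_t\restr n$, compute $h(n)$, and
  perform step $n$. The assertion that this procedure, started at
  $n_0$, reaches step $n$ with the correct data is $\Sigma^0_1$ in
  $Z\oplus D$. By induction it holds for all $n\geq n_0$. Hence
  $D\leq_T Z$, a contradiction. Therefore $H$ is $1$-generic relative
  to $Z$.

  If a functional computed $H_l$ from $Z$ and the other components,
  every initial segment of $H$ would extend to a string showing a
  disagreement: take a long initial segment of $H$ and change one new
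  bit of the $l$-th component. So genericity gives (a). For (b), let
  $A',B'\leq_T Z$ and $\Psi^{B'\oplus H}=A'$. The strings which,
  together with $B'$, give a $\Psi$-output incompatible with $A'$ form
  a set r.e.\ in $Z$. By genericity, some $\sigma\prec H$ has no
  extension in this set. Then $B'$ computes $A'$ by searching through
  the extensions of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{provable}]
  Provable sentences are true. For the converse we use the method of
  Lerman \cite{LermanBook} and Shore \cite{Shore}, as in
  \cite{Westrick}. Suppose that
  $\D\models\forall\bar x\,\exists\bar y\,\chi(\bar x,\bar y)$, with
  $\chi$ quantifier-free. Let $\bar X$ be a tuple of sets in a model of
  $WWKL_0$, and let $Z$ be their join. The degrees, in the sense of the
  model, of the joins of subtuples of $\bar X$ form a finite lattice
  $L$; we include the empty join. Choose a representative $X_a$ of each
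  $a\in L$.

  Every finite lattice is isomorphic to an initial segment of $\D$
  \cite{Lerman}, so we may identify $L$ with one. Choose witnesses for
  $\bar y$ in $\D$ over the tuple corresponding to $\bar X$, and let
  $N$ be the set of witnesses outside $L$. For $b\in L\cup N$, let
  $b^-$ be the greatest element of $L$ below $b$. In the model, take
  sets $H_c$, for $c\in N$, as in Lemma~\ref{formal}, and put
  \[
  X^*_b=X_{b^-}\oplus\bigoplus\{H_c:c\in N\text{ and }c\leq b\}.
  \]
  Then $X_a^*\equiv_T X_a$ for $a\in L$, and $b\leq b'$ implies
  $X^*_b\leq_T X^*_{b'}$. If $b\not\leq b'$, then
  $X^*_b\not\leq_T X^*_{b'}$, by (a) when $b\in N$ and by (b) when
  $b\in L$. So the model contains witnesses for $\bar X$. By the
  completeness theorem, the sentence is provable.
\end{proof}

\section{An open problem}

Theorem~\ref{main} allows a member of $\cP$ and $Z$ to have
non-recursive common lower bounds. These must be $\Delta^0_2$, and any
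finitely many of them can be excluded in advance. We have not been able
to exclude all of them at once.

The proof does exclude them all in Case~1, and also in Case~2 when $Z$
computes a rich set. In the remaining situation it relies on the
preservation strategy. That strategy needs an approximation to a set
known to be non-recursive, and we have no effective list of such
approximations for all the non-recursive $\Delta^0_2$ sets below $Z$.

\begin{question}
  For every non-recursive $Z$, is there a nonempty $\Pi^{0,Z}_1$ class
  all of whose members form minimal pairs with $Z$?
\end{question}

\end{document}
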